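# Einstein's viscosity formula for non-Newtonian fluids, and the dilute limit of nonconvex elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the first-order dilute expansion of the effective dissipation and stress of a random suspension of rigid particles in a nonlinear viscous fluid. The result covers power-law fluids of every exponent, as well as Carreau, Bingham and Herschel–Bulkley fluids. No mixing is assumed, and the error bound is the one known to be optimal for Newtonian fluids. We also prove the energy expansion, with the same error, for nonconvex elastic composites at finite strain.

## 1. The problem and previous results

Einstein computed the first-order correction to the viscosity of a dilute suspension from the flow around one particle. Is this procedure valid when the surrounding medium is nonlinear, so that one-particle flows cannot be superposed?

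**Linear media.** Einstein's formula was justified under progressively weaker hypotheses by Haines–Mazzucato, Niethammer–Schubert, Hillairet–Wu and Gérard-Varet–Höfer. Duerinckx and Gloria [2] obtained the optimal error for general stationary ergodic suspensions, and [1] is the analogue for conductivity. Higher-order terms were studied in [2] and by Gérard-Varet, Hillairet and Mecherbet. All these results concern linear equations.

**Nonlinear media.** Dilute formulas are widely used on a formal or numerical basis: by Duva and Lee–Mear for power-law materials, by Datt–Elfring for shear-thinning fluids, and by Lopez-Pamies–Goudarzi–Nakamura for filled rubber. The closest rigorous results that I know are:

- the variational bounds of Talbot–Willis and Ponte Castañeda, which do not in general determine the first-order term;
- expansions for a single small inclusion in scalar quasilinear equations (Amstutz–Bonnafé, Gangl–Sturm);
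- the analysis of nonconvex periodic composites near rotations (Neukamm–Schäffner).

I know of no previous proof of the dilute formula for random suspensions in power-law or yield-stress fluids, even without a rate, nor of a quantitative one for nonconvex energies at finite strain. This account is from memory, without a literature search.

**Method.** We use the key idea of [1]. Each particle receives a cell determined by its nearest neighbour, and the true field is compared there with a one-particle field. A mean-value property transfers the error from the particle to the whole cell, where it is absorbed by the energy.

The main obstacle is that the linear mean-value property is no longer available. A yield-stress law is not even single-valued. We prove a substitute that uses only monotonicity near the particle.

## 2. Results

Let $d\ge2$. Fix a probability space with an ergodic measure-preserving action of $\mathbb R^d$. Let $\{(x_n,G_n)\}$ be a stationary simple marked point process of intensity $\lambda\in(0,\infty)$, where each $G_n$ is a rotation times a factor in $(0,1]$. Given a nonempty open set $K_*\subset B_1$, put
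$$K_n=G_nK_*,\qquad \mathcal I=\bigcup_n(x_n+K_n),\qquad \rho_n=\tfrac12\min_{m\ne n}|x_m-x_n|.$$
For quantities $q_n$ attached to the particles in a stationary way, write
$$\langle q_n\rangle=\mathbb E\sum_{x_n\in[0,1)^d}q_n .$$

Fix $p\in(1,\infty)$ and $\delta\in(0,1]$. A *cluster* is a connected component of $\bigcup_nB_{1+\delta}(x_n)$. Let $N_n$ be the number of centres in the cluster of $x_n$. Our error parameters are
$$\mu_0=\langle(1+\rho_n)^{-d}\rangle,\qquad \mu=\langle N_n^{2p}(1+\rho_n)^{-d}\rangle .$$
All energy densities satisfy
$$c|X|^p-C\le W(X)\le C(1+|X|^p).\tag{1}$$

### Fluids

Let $\mathbb M$ be the space of symmetric trace-free matrices, and let $Dv$ denote the symmetrized gradient. Let $W:\mathbb M\to\mathbb R$ be convex, with (1) and $W(0)=0$.

Call $E\in\mathbb M$ *regular* if $W$ is $C^4$ near $E$ and $\nabla^2W(E)$ is positive definite. For example, every $E\neq0$ is regular for
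$$W(X)=\tau_y|X|+\tfrac kp|X|^p,\qquad \tau_y\ge0,\ k>0.$$
This family contains the power-law, Bingham and Herschel–Bulkley fluids. For Carreau fluids every $E$ is regular.

Let $\mathcal X$ be the space of stationary $\mathbb M$-valued fields with finite $p$-th moment that vanish on $\mathcal I$ and almost surely have the form $Dv$ with $v\in W^{1,p}_{\rm loc}$. The effective dissipation is defined by the cell formula
$$\bar W(E)=\inf\{\mathbb E\,W(X):X\in\mathcal X,\ \mathbb EX=E\}.$$
The effective stresses are the elements of $\partial\bar W(E)$.

For regular $E$ and nonempty open $K\subset B_1$, define
$$F(X)=W(E+X)-W(E)-\nabla W(E):X,$$
$$\mathcal C_K(E)=\inf\Big\{\int_{\mathbb R^d}F(Du):\ u\in W^{1,p}_{\rm loc},\ \operatorname{div}u=0,\ Du=-E\text{ on }K\Big\}.$$

**Theorem 1 (nonlinear Einstein formula).** *The function $\mathcal C_K$ is $C^1$ on the set of regular strains. If $\mu<\infty$ and $E$ is regular, then for every $\bar S\in\partial\bar W(E)$,*
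$$\big|\bar W(E)-W(E)-\langle\mathcal C_{K_n}(E)\rangle\big|+\big|\bar S-\nabla W(E)-\langle\nabla\mathcal C_{K_n}(E)\rangle\big|\le C\mu .$$
*The constant depends only on $d,\delta,W$ and, locally uniformly, on $E$.*

For a Newtonian fluid, $\mathcal C_{B_1}=\frac{d+2}2|B_1|W$, which gives Einstein's coefficient $5/2$ when $d=3$. For a power-law fluid, homogeneity gives the two errors $C|E|^p\mu$ and $C|E|^{p-1}\mu$ for all $E\ne0$.

### Nonconvex elasticity

Now let $p\ge2$. Let $W\in C^3(\mathbb R^{d\times d})$ and $V\in C^1(\mathbb R^{d\times d})$ satisfy (1). Assume that $V$ is quasiconvex and that $W$ is strongly quasiconvex:
$$\int\big(W(X+\nabla\phi)-W(X)\big)\ge c\int\big(|\nabla\phi|^2+|\nabla\phi|^p\big)\quad\text{for all }X\text{ and all }\phi\in C_c^\infty.$$
Assume also one of the following:

- **(a)** $V\ge W-C$;
- **(b)** $p>d$, and $W-c(|\cdot|^2+|\cdot|^p)$ is polyconvex for some $c>0$.

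For a set $\mathcal J$, let $W_{\mathcal J}(x,\cdot)$ equal $V$ for $x\in\mathcal J$ and $W$ otherwise. The homogenized energy (Braides, Müller, Messaoudi–Michaille) is
$$W_{\rm hom}(E)=\lim_{s\to\infty}s^{-d}\,\mathbb E\min_{u\in W_0^{1,p}((0,s)^d)}\int_{(0,s)^d} W_{\mathcal I}(x,E+\nabla u).$$
The one-inclusion energy is
$$\mathcal D_K(E)=\inf_{z\in C_c^\infty}\int_{\mathbb R^d}\big(W_K(x,E+\nabla z)-W(E)\big).$$

**Theorem 2.** *For every $E\in\mathbb R^{d\times d}$,*
$$\big|W_{\rm hom}(E)-W(E)-\langle\mathcal D_{K_n}(E)\rangle\big|\le C(d,W,V,E)\,\mu_0 .$$

### Size of the error

**Proposition 3.**

1. *If $\langle\#\{m\ne n:|x_m-x_n|\le r\}\rangle\le\lambda_2r^d$ for all $r\ge1$, then $\mu_0\lesssim\lambda_2\log(2+\lambda/\lambda_2)$.*
2. *If $|x_n-x_m|\ge2+2\delta$ for all $n\ne m$, then $\mu=\mu_0$.*
3. *If the $k$-point densities are at most $(A\lambda)^k$ for all $k$, then $\mu\lesssim_A\lambda^2|\log\lambda|$ for small $\lambda$.*

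Part 3 covers Poisson processes and dilute hard-sphere Gibbs processes, with no minimal gap between particles.

*Proof.* For part 1,
$$\mu_0=d\int_0^\infty\frac{\langle 1_{\rho_n\le r}\rangle}{(1+r)^{d+1}}\,dr\lesssim\int_0^\infty\frac{\min\{\lambda,\lambda_2(1+r)^d\}}{(1+r)^{d+1}}\,dr .$$
In part 2, $N_n=1$. For part 3, if $N_n\ge k$, then $x_n$ is the root of a tree on $k$ centres with edges shorter than $4$. By Cayley's formula,
$$\langle1_{N_n\ge k}\rangle\le\frac{k^{k-2}}{(k-1)!}|B_4|^{k-1}(A\lambda)^k\le(C\lambda)^k.$$
Thus $\mu\le\mu_0+C\lambda^2$, and part 1 applies. ∎

The logarithmic bound is already optimal in general for linear media; see [2, Theorem 7] and [1]. I do not claim that it is attained for every nonlinear law. For yield-stress fluids, no uniformity as $E\to0$ is claimed.

## 3. Tools

Sections 3–7 concern fluids. Implicit constants have the dependence stated in Theorem 1. In particular, they do not depend on the particle shape. Write
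$$S=\nabla W(E),\qquad L=\nabla^2W(E),\qquad a=\nabla F\ \text{ near }0,\qquad A_r=B_r\setminus\bar B_{r/2}.$$

Let $\Phi(t)=\int_0^ts(1+s)^{p-2}ds$, and write $\Phi(X)=\Phi(|X|)$. Then $\Phi(t)\simeq t^2$ for $t\le1$ and $\Phi(t)\simeq t^p$ for $t\ge1$. Both $\Phi$ and its conjugate $\Phi^*$ are doubling, so Young's inequality holds with an arbitrarily small constant in front of either term. Also,
$$t+\Phi'(t)\lesssim\Phi(t)^{1/2}+\Phi(t),\qquad\Phi^*(\Phi'(t))\lesssim\Phi(t).\tag{2}$$

Choose $\kappa\in(0,1)$ so that $F$ is $C^4$ with positive definite Hessian on a neighbourhood of $\{|X|\le2\kappa\}$.

**Lemma 4.** *If $|X_0|\le\kappa$ and $Y\in\partial F(X_0+Z)$, then*
$$F(X_0+Z)-F(X_0)-a(X_0):Z\ \simeq\ (Y-a(X_0)):Z\ \simeq\ \Phi(Z),$$
$$|Y-a(X_0)|\lesssim\Phi'(|Z|),\qquad|Y-a(X_0)-a'(X_0)Z|\lesssim\Phi(Z).$$

*Proof.* For $|Z|\le\kappa$, use Taylor's formula. Let $|Z|\ge\kappa$. Convexity and (1) give $|Y|\lesssim|Z|^{p-1}$, and all upper bounds follow. The first expression is at least $c|Z|$ by convexity along rays, and at least $c|Z|^p-C$ by (1). Hence it is $\gtrsim|Z|^p$. By convexity it is at most the second expression. ∎

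### Classical results used

**(K) Korn and Bogovskiĭ inequalities** [3, §6]. Let $U$ be a ball, or an annulus of fixed proportions, of radius $r$. For $v\in W^{1,p}(U)$ there is an infinitesimal rigid motion $\ell$ with
$$\int_U\Big(\Phi(\nabla(v-\ell))+\Phi\big(\tfrac{v-\ell}r\big)\Big)\lesssim\int_U\Phi(Dv).$$
Every mean-zero $f\in L^p(U)$ equals $\operatorname{div}b$ for some $b\in W_0^{1,p}(U)$ with $\int\Phi(\nabla b)\lesssim\int\Phi(f)$.

**(M) Multiplier rule** [4]. Suppose $X$ minimizes $\int F(X)$ over a closed affine subspace of $L^p$ of a finite measure space, where $F$ is convex with $p$-growth. Then some $\tau\in L^{p'}$ with $\tau\in\partial F(X)$ a.e. annihilates the directions of that subspace.

**(L) Linear estimates** (see [5]). Consider the constant-coefficient system
$$-\operatorname{div}(LDv+f)+\nabla q=0,\qquad\operatorname{div}v=0.\tag{3}$$
On a ball $B$ of radius $r$, put $\|f\|_B^*=\sup_B|f|+r^{1/2}[f]_{C^{1/2}(B)}$.

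- **(L1)** Distributional solutions satisfy $\|\nabla v\|_{C^1(B_{1/2})}\lesssim\|v\|_{L^1(B_1)}+\|f\|_{C^2(B_1)}$.
- **(L2)** For $f=0$, the Dirichlet problem in $B_1$ with zero-flux datum $v_0$ has a solution with $\|v\|_{C^{1,1/2}(\bar B_1)}\lesssim\|v_0\|_{C^{1,1/2}(\partial B_1)}$.
- **(L3)** If $f$ is a finite measure of total variation $\|f\|_1$, then $y=\Gamma*f$ solves (3) in $\mathbb R^d$. The kernel $\Gamma$ is smooth off the origin and homogeneous of degree $1-d$. Consequently $\int_{B_r}|y|\lesssim r\|f\|_1$, and wherever $f$ is Hölder on $B_r(x)$,
$$r^{-1}|y(x)|+|\nabla y(x)|\lesssim r^{-d}\|f\|_1+\|f\|^*_{B_r(x)}.$$

To put (3) in the setting of [5], subtract a small multiple of the null form $\nabla v^T:\nabla\phi$ from its bilinear form. This makes the form pointwise coercive on trace-free gradients. Statements (L1) and (L3) also hold for unconstrained systems satisfying the Legendre–Hadamard condition.

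### Two divergence-free cutoffs

Let $v\in W^{1,p}(B_r)$ be solenoidal. Subtract the rigid motion given by (K) on $A_r$. Multiply by a cutoff that equals $1$ on $B_{r/2}$ and is supported in $B_{3r/4}$, and correct the divergence in $B_{3r/4}\setminus\bar B_{r/2}$ by (K). This gives a solenoidal field $T_rv$, compactly supported in $B_r$, with
$$DT_rv=Dv\ \text{ in }B_{r/2},\qquad\int_{A_r}\Phi(DT_rv)\lesssim\int_{A_r}\Phi(Dv).\tag{4}$$
In particular,
$$\int_{B_r}Dv=\int_{A_r}(Dv-DT_rv).\tag{5}$$

For solenoidal $v\in C^1(B_s)$ with $s\ge1$, and $\chi\in C_c^\infty(B_s)$, set $v_0=v-v(0)$ and
$$\Psi(x)=\int_0^1t^{d-2}\big(v_0(tx)\otimes x-x\otimes v_0(tx)\big)dt,\qquad P_\chi v=\operatorname{div}(\chi\Psi).$$
The matrix $\Psi$ is skew and $\operatorname{div}\Psi=v_0$. Thus $P_\chi v=\chi v_0+\Psi\nabla\chi$ is solenoidal and supported in $\operatorname{supp}\chi$. Its gradient equals $\nabla v$ on open sets where $\chi=1$, and
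$$\|\nabla P_\chi v\|_\infty\lesssim s^2\|\chi\|_{C^2}\|\nabla v\|_{L^\infty(B_s)}.\tag{6}$$

## 4. Regularity near the imposed strain

A *test field* for a solid $K$ in an open set $U$ is a solenoidal $\phi\in W^{1,p}$, compactly supported in $U$, with $D\phi=0$ on $K$.

A *solution* is a pair $(u,\tau)\in W^{1,p}_{\rm loc}\times L^{p'}_{\rm loc}$ such that
$$\operatorname{div}u=0,\qquad Du=-E\text{ on }K,\qquad\tau\in\partial F(Du)\text{ a.e.},$$
and $\int\tau:D\phi=0$ for every test field $\phi$. Its *polarization* is $\pi=\tau-LDu$. By Lemma 4,
$$|\pi|+\Phi^*(\tau)\lesssim\Phi(Du)\simeq\tau:Du\simeq F(Du).\tag{7}$$

The next lemma is in the spirit of the partial regularity theory of Anzellotti–Giaquinta and Fuchs–Seregin.

**Lemma 5.** *There is $\varepsilon_0>0$ with the following property. If $(u,\tau)$ is a solution without solid in $B_r$ and $\varepsilon:=\operatorname{avg}_{B_r}\Phi(Du)\le\varepsilon_0$, then*
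$$\sup_{B_{r/2}}|Du|+r^{1/2}[\nabla u]_{C^{1/2}(B_{r/2})}\lesssim\varepsilon^{1/2}.$$

*Proof.* **Caccioppoli inequality.** Let $\ell$ be affine and solenoidal with $|D\ell|\le\kappa$, and put $w=u-\ell$. For $s\le s_1<s_2\le2s<r$, take a cutoff $\chi$ between $B_{s_1}$ and $B_{s_2}$. Test $\tau-a(D\ell)$ with $\chi w-b$, where $b$ is given by (K) on $B_{s_2}$ with $\operatorname{div}b=w\cdot\nabla\chi$. Lemma 4 and Young's inequality give
$$\int_{B_{s_1}}\Phi(Dw)\le\frac12\int_{B_{s_2}}\Phi(Dw)+C\Big(\frac s{s_2-s_1}\Big)^{\max(2,p)}\int_{B_{2s}}\Phi(w/s).$$
The standard iteration over radii yields
$$\int_{B_s}\Phi(Du-D\ell)\lesssim\int_{B_{2s}}\Phi\big((u-\ell)/s\big).\tag{8}$$

**Decay of the excess.** Rescale to $B_1$. Suppose that $|X_0|\le\kappa/2$ and that $\eta=\operatorname{avg}_{B_1}\Phi(Du-X_0)$ is small. Let $w$ be $u-X_0x$ minus the rigid motion from (K). Then $\int\Phi(\nabla w)\lesssim\eta$ and $\|w\|_{L^1}\lesssim\eta^{1/2}$. By Lemma 4, $w$ solves (3) with tensor $a'(X_0)$ and with $\|f\|_{L^1}\lesssim\eta$.

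Let $\theta\le1/8$, and let $w_t$ be the mollification of $w$ at scale $t=\theta^{d+3}$. By (L1),
$$\|\nabla w_t\|_{C^1(B_{1/4})}\le C\eta^{1/2}+C_\theta\eta\lesssim\eta^{1/2},$$
provided $\eta$ is small in terms of $\theta$. Jensen's inequality and convexity give
$$\int_{B_{1/2}}\Phi\big((w-w_t)/\theta\big)\lesssim(t/\theta)\eta.$$
Let $\ell$ be the first-order Taylor polynomial of $w_t$ at $0$, and put $X_1=X_0+D\ell$. Then $|X_1-X_0|\lesssim\eta^{1/2}$, and (8) gives
$$\operatorname{avg}_{B_\theta}\Phi(Du-X_1)\le C(\theta^2+t\theta^{-d-1})\eta\le\theta\eta$$
once $\theta$ is fixed small enough.

**Iteration.** Iterate from $X_0=0$ around each $x\in B_{3r/4}$. The increments $|X_{k+1}-X_k|$ sum to $O(\varepsilon^{1/2})$, so the iteration continues indefinitely and $|Du|\lesssim\varepsilon^{1/2}$. By (K), the mean oscillation of $\nabla u$ on $B_s(x)$ is $\lesssim(\varepsilon s/r)^{1/2}$. Campanato's criterion concludes the proof. ∎

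## 5. One particle

**Lemma 6.** *There is a whole-space solution $(u_K,\tau_K)$ such that $u_K$ attains $\mathcal C_K(E)$. Put $e_K=Du_K$. Then $\int\Phi(e_K)\lesssim1$, and there is $R\ge2$, independent of $K$, such that*
$$|e_K(x)|\le C|x|^{-d}\le\kappa/2\quad(|x|\ge R),\qquad\Big|\int_{B_r}e_K\Big|\lesssim1\quad(r\ge2R).\tag{9}$$

*Proof.* Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. The competitor $-P_\chi(Ex)$ shows that $\mathcal C_K\lesssim1$. A minimizer exists by Korn's inequality and the direct method.

On each ball $B_j$, (M) gives a multiplier $\tau^j\in\partial F(e_K)$, and $|\tau^j|\lesssim\Phi'(|e_K|)$. Take a subsequential weak limit $\tau_K$ in $L^{p'}_{\rm loc}$. It lies in the closed convex set $\partial F(e_K)$ a.e., so $(u_K,\tau_K)$ is a solution.

By (7), its polarization satisfies $\|\pi_K\|_{L^1}\lesssim1$. For large $|x|$, Lemma 5 on $B_{|x|/2}(x)$ gives $\|e_K\|^*_{B_{|x|/4}(x)}\lesssim|x|^{-d/2}$. Since $a(X)-LX$ vanishes to second order at $0$,
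$$\|\pi_K\|^*_{B_{|x|/4}(x)}\lesssim|x|^{-d}.$$

If $\phi\in C_c^\infty$ is solenoidal, then $\phi-P_\chi\phi$ is a test field. By (6), therefore,
$$\Big|\int\tau_K:D\phi\Big|\lesssim\|\nabla\phi\|_{C(\bar B_2)}.$$
By Hahn–Banach, this functional equals $\int\nabla\phi:d\nu$ for a measure $\nu$ on $\bar B_2$ of mass $\lesssim1$. Thus $u_K$ solves (3) in $\mathbb R^d$ with $f=\pi_K-\nu$.

By (L3), $y=\Gamma*f$ satisfies $|\nabla y(x)|\lesssim|x|^{-d}$ for large $|x|$. The difference $h=u_K-y$ is an entire solution of the homogeneous system, and $Dh\to0$ at infinity. Applying (K) and (L1) on growing balls gives $\nabla^2h=0$, hence $Dh=0$. This proves the first bound in (9). The second follows from (4), (5) and Jensen's inequality. ∎

For a solution with solid $K\subset B_1$ in a ball containing $B_2$, define $M(\tau)\in\mathbb M$ by
$$M(\tau):H=-\int\tau:D\zeta\qquad(H\in\mathbb M).\tag{10}$$
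Here $\zeta\in W^{1,p}$ is any compactly supported solenoidal field with $D\zeta=H$ on $K$. Two choices differ by a test field, so $M(\tau)$ is well defined. Put
$$\Sigma_K=M(\tau_K)+\int_{\mathbb R^d}\pi_K .$$
Then $|\Sigma_K|\lesssim1$. We will show that $\Sigma_K=\nabla\mathcal C_K(E)$.

## 6. The cell inequality

The main estimate is deterministic. Its right-hand side involves a signed quantity $Q$, which will cancel on average.

**Proposition 7.** *There are constants $\rho_*\geq 8R$ and $C_*$ with the following property. Let $\rho\ge\rho_*$, and let $(u,\tau)$ be a solution in $B_\rho$ with solid $K\subset B_1$ and $u\in W^{1,p}(B_\rho)$. Put*
$$e=Du,\qquad Q=\int_{B_\rho}\tau:e-M(\tau):E.$$
*Then*
$$\Big|\int_{B_\rho}F(e)-\mathcal C_K\Big|+\Big|M(\tau)+\int_{B_\rho}\pi-\Sigma_K\Big|\lesssim Q+C_*\rho^{-d}.$$
*In particular, the right-hand side is nonnegative.*

*Proof.* Set
$$w=u-u_K,\qquad g=(\tau-\tau_K):Dw,\qquad\Theta=\rho^{-d}+\int_{B_\rho}g .$$
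Monotonicity gives $g\ge0$. Outside $B_R$, Lemma 4 and (9) give
$$g\simeq\Phi(Dw),\qquad\Phi(e)\lesssim g+|x|^{-2d}.\tag{11}$$
We use no coercivity of $g$ inside $B_R$.

**Step 1: control of $\Theta$ and of the energy.** We have $\int\tau:DT_\rho u_K=M(\tau):E$ by (10), and $\int\tau_K:DT_\rho w=0$. Expanding $g$ therefore gives
$$\int_{B_\rho}g=Q-\int_{A_\rho}\tau:(e_K-DT_\rho u_K)-\int_{A_\rho}\tau_K:(Dw-DT_\rho w).$$
By (4), (7), (9), (11) and Young's inequality, each of the last two integrals is at most $\frac14\int g+C\rho^{-d}$ in absolute value. Hence
$$\Theta\le2Q+C\rho^{-d}.$$
It remains to bound both errors in the proposition by $C\Theta$.

Convexity gives $0\le F(e)-F(e_K)-\tau_K:Dw\le g$. We have just shown that $|\int_{B_\rho}\tau_K:Dw|\lesssim\Theta$. Moreover $\int_{|x|>\rho}F(e_K)\lesssim\rho^{-d}$. This bounds the energy error.

**Step 2: removing the core from the stress error.** Put
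$$\Delta=M(\tau)+\int_{B_\rho}\pi-\Sigma_K,\qquad U=B_{\rho/2}\setminus B_{2R},\qquad\gamma=\int_{A_{2R}}\Phi(Dw).$$
Fix $\chi\in C_c^\infty(B_{2R})$ equal to $1$ on $B_R$. For $|H|=1$, let $\zeta=P_\chi(Hx)$. By (10) and (5),
$$\Big(M(\tau)-M(\tau_K)+\int_{B_{2R}}(\pi-\pi_K)\Big):H
=\int_{A_{2R}}\Big((\tau-\tau_K):(H-D\zeta)-LH:(Dw-DT_{2R}w)\Big).$$
By Lemma 4, (2) and (4), this is $O(\gamma^{1/2}+\gamma)$.

In $U$, Lemma 4 gives $\pi-\pi_K=(a'(e_K)-L)Dw+O(g)$. The region $|x|>\rho/2$ contributes $O(\Theta)$ to $\Delta$, by (7), (9) and (11). Since $\gamma\lesssim\Theta$,
$$|\Delta|\lesssim\Theta+\gamma^{1/2}+|I|,\qquad I=\int_U(a'(e_K)-L)Dw.\tag{12}$$

On $U$ we have $|a'(e_K)-L|\lesssim|x|^{-d}$. For any field $Z$, (2) and Cauchy–Schwarz give
$$\int_U|x|^{-d}|Z|\lesssim\Big(\int_U\Phi(Z)\Big)^{1/2}+\int_U\Phi(Z).\tag{13}$$
Thus $|\Delta|\lesssim\Theta+\Theta^{1/2}$, which suffices if $\Theta\ge1$.

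From now on assume $\Theta\le1$, and set
$$m=(\rho^{-d}\Theta)^{1/2},\qquad\text{so that}\qquad\rho^{-d}\le m\le\min\{\Theta,\rho^{-d/2}\}.$$

**Step 3: a nonlinear mean-value property.** For $|x|=\rho/2$, the averages of $\Phi(e)$ and $\Phi(e_K)$ on $B_{\rho/4}(x)$ are $\lesssim m^2$. If $\rho_*$ is large, Lemma 5 applies there to both solutions.

Subtract a rigid motion from $u$ so that $w$ and the skew part of $\nabla w$ vanish at one point of $\partial B_{\rho/2}$. Then $\rho^{-1}w(\rho\,\cdot)$ has $C^{1,1/2}$ norm $\lesssim m$ on $\partial B_{1/2}$.

Let $v$ solve (3) in $B_{\rho/2}$ with $f=0$ and boundary datum $w$. By (L2),
$$|\nabla v|\lesssim m,\qquad|Dv(x)-Dv(0)|\lesssim m(|x|/\rho)^{1/2}.\tag{14}$$
Define
$$\tilde v=v-P_\chi v,\qquad b=D\tilde v,\qquad z=w-\tilde v.$$
Then $|b|\lesssim m$, with $b=0$ in $B_R$ and $b=Dv$ in $U$. Extended by zero outside $B_{\rho/2}$, the field $z$ is a test field. We claim that
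$$\int_{B_{\rho/2}\setminus B_R}\Phi(Dz)\lesssim m^2.\tag{15}$$

Increase $\rho_*$ so that $|b|\le\kappa/2$. Define $\hat\tau=\tau_K$ in $B_R$ and $\hat\tau=a(e_K+b)$ outside $B_R$. Since $Dz=e-(e_K+b)$, the product $(\tau-\hat\tau):Dz$ is nonnegative in $B_R$ and is $\gtrsim\Phi(Dz)$ outside.

Outside $B_R$, the residual $f=\hat\tau-\tau_K-LDv$ satisfies
$$|f|\lesssim|b|(|e_K|+|b|)+|b-Dv|\lesssim m|x|^{-d}+m^2.$$
Since $\rho^dm^2=\Theta\le1$, it follows that
$$\int_{B_{\rho/2}\setminus B_R}\Phi^*(f)\lesssim m^2+\rho^dm^4\le2m^2.$$

The equations give $\int(\tau-\tau_K):Dz=0$ and $\int LDv:D(z-T_{2R}z)=0$. The second integrand vanishes in $B_R$. Combining the two identities,
$$\int_{B_{\rho/2}}(\tau-\hat\tau):Dz=-\int_{B_{\rho/2}\setminus B_R}f:Dz-\int_{A_{2R}}LDv:DT_{2R}z .$$
The right-hand side involves only the region where the left-hand side is coercive. Young's inequality and (4) prove (15).

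**Step 4: conclusion.** Since $Dw=b+Dz$, estimate (15) gives $\gamma\lesssim m^2$. In the integral $I$, write
$$Dw=Dv(0)+\big(Dv-Dv(0)\big)+Dz.$$
The last two terms contribute $O(m)$, by (13)–(15).

For the first term, taking absolute values would lose a factor $\log\rho$. Instead use
$$a'(e_K)-L=a''(0)e_K+O(|x|^{-2d}).$$
Since $|\int_Ue_K|\lesssim1$ by (9), this term also contributes $O(m)$. Thus (12) gives $|\Delta|\lesssim\Theta+m\lesssim\Theta$. ∎

## 7. Proof of Theorem 1

We use Campbell's formula $\mathbb E\sum_nf_n(0)=\langle\int f_n\rangle$, valid for stationary families of functions that are nonnegative or absolutely integrable.

Call $n$ *isolated* if $\rho_n\ge\rho_*$, and let $\langle\cdot\rangle_i$ denote the density restricted to isolated particles. Their balls $B^n=B_{\rho_n}(x_n)$ are disjoint and meet no other cluster. Let $O$ be the complement of the union of these balls.

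**Step 1: admissible fields.** Since $\mu<\infty$, all clusters are finite. For a cluster $J$, let $\chi_J$ be the mollification at scale $\delta/4$ of the indicator of $\bigcup_{x_n\in J}B_{1+\delta/2}(x_n)$. For $H\in\mathbb M$, define
$$Z_H=\sum_JDP_{\chi_J}(Hx),$$
where each term is computed with the origin at the barycentre of the centres in $J$.

The field $Z_H$ is stationary and equals $H$ on $\mathcal I$. By (6), $|Z_H|\lesssim|H|N_n^2$ on the cluster of $x_n$. Since $\langle N_n^{2p}\rangle\lesssim\lambda+\mu$, it has finite $p$-th moment, and Campbell's formula gives $\mathbb EZ_H=0$. Hence $H-Z_H\in\mathcal X$, and the convex function $\bar W$ is finite.

Let $Z'_H=1_OZ_H$. For bounded $H$,
$$\mathbb E\,\Phi(Z_H')\lesssim\langle N_n^{2p}1_{\rho_n<\rho_*}\rangle\lesssim\mu.\tag{16}$$

**Step 2: the Euler–Lagrange equation.** The space $\mathcal X$ is closed by Korn's inequality, so $\bar W(E)$ has a minimizer $E+e$. If $\bar S\in\partial\bar W(E)$, this field minimizes $\mathbb E[W(X)-\bar S:X]$ over all of $\mathcal X$. By (M), there is a stationary $\tau\in\partial F(e)$ such that
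$$\mathbb E[\tau:X]=(\bar S-S):\mathbb EX\qquad\text{for all }X\in\mathcal X.\tag{17}$$

Write $e=Du$. We check that $(u,\tau)$ is almost surely a solution in every isolated ball. Let $\phi$ be a test field for $K_*$, and set $\phi_n=G_n\phi(G_n^{-1}(\cdot-x_n))$. Put $t_n=\operatorname{sign}\int\tau:D\phi_n$ if $n$ is isolated and $\operatorname{supp}\phi_n\subset B^n$, and put $t_n=0$ otherwise.

The field $\sum_nt_nD\phi_n$ belongs to $\mathcal X$ and has mean zero. By (17) and Campbell's formula, $\int\tau:D\phi_n=0$ for all such $n$. Now let $\phi$ range over countable dense sets of test fields supported in the closed balls of rational radius. This proves the assertion.

**Step 3: summing the cell inequalities.** Let $M_n$ and $Q_n$ be the quantities of Proposition 7 in $B^n$. Taking $X=e+Z_E$ in (17) gives
$$0=\langle Q_n\rangle_i+\mathbb E\big[1_O\,\tau:(e+Z'_E)\big].$$
By (7) and Young's inequality, $\tau:(e+Z_E')\ge c\Phi(e)-C\Phi(Z_E')$. Using (16), we obtain
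$$\langle Q_n+C_*\rho_n^{-d}\rangle_i+\mathbb E[1_O\Phi(e)]\lesssim\mu,\tag{18}$$
where both terms on the left are nonnegative.

Since $\mathbb Ee=0$,
$$\bar W(E)-W(E)=\Big\langle\int_{B^n}F(e)\Big\rangle_i+\mathbb E[1_OF(e)].$$
For the same reason $\mathbb E\tau=\mathbb E\pi$. Taking $X=H-Z_H$ in (17) thus gives
$$(\bar S-S):H=\Big\langle M_n+\int_{B^n}\pi\Big\rangle_i:H+\mathbb E\big[1_O(\pi:H-\tau:Z'_H)\big].$$

For $|H|=1$, the expectations over $O$ are $\lesssim\mu$ by (7), (16) and (18). Apply Proposition 7 and (18) to the isolated terms. Finally, the nonisolated particles have density $\lesssim\mu$, and $\mathcal C_K$ and $\Sigma_K$ are uniformly bounded. We conclude that
$$|\bar W(E)-W(E)-\langle\mathcal C_{K_n}\rangle|+|\bar S-S-\langle\Sigma_{K_n}\rangle|\lesssim\mu,\tag{19}$$
provided $\mathcal C_{K_n}$ and $\Sigma_{K_n}$ are measurable functions of $G_n$. This is automatic for identical particles.

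**Step 4: identification of $\Sigma_K$.** Apply (19) to copies of $K$ on a uniformly shifted lattice $j\mathbb Z^d$, with effective dissipation $\bar W_j$. For large $j$ we have $\lambda=j^{-d}$ and $\mu\lesssim j^{-2d}$. Locally uniformly in regular $E$, and for all $\bar S\in\partial\bar W_j(E)$,
$$j^d(\bar W_j-W)(E)=\mathcal C_K(E)+O(j^{-d}),\qquad j^d(\bar S-\nabla W(E))=\Sigma_K(E)+O(j^{-d}).$$
In particular, $\Sigma_K$ does not depend on the choices made in Lemma 6.

The map $\partial\bar W_j$ is locally bounded with closed graph. Hence
$$\limsup_{E'\to E}|\Sigma_K(E')-\Sigma_K(E)|\lesssim j^{-d}$$
for every large $j$, so $\Sigma_K$ is continuous. Passing to the limit in distributions shows that $\mathcal C_K$ is $C^1$ with gradient $\Sigma_K$.

It remains to check measurability. By (4), compactly supported competitors suffice in the definition of $\mathcal C_{GK_*}$. Each is a fixed field $-P_\chi(Ex)$ plus a test field. Using the countable family of Step 2, $\mathcal C_{GK_*}(E)$ is a countable infimum of continuous functions of $G$. It is therefore measurable in $G$, and so is its gradient in $E$. Thus (19) holds in general. ∎

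## 8. Proof of Theorem 2

We keep the notation $S,L,F,a,\Phi$, now on $\mathbb R^{d\times d}$. Quasiconvexity and (1) give the existence of minimizers and the bound $|\nabla W|+|\nabla V|\lesssim1+|X|^{p-1}$. Strong quasiconvexity makes $L$ elliptic in the sense of Legendre–Hadamard.

In place of Lemma 5 we use the theorem of Evans and Acerbi–Fusco [6, 7], in the form obtained by iterating their excess decay estimate.

**(R)** *If $u$ minimizes $\int_{B_r}W(E+\nabla u)$ for its own boundary values and $\varepsilon=\operatorname{avg}_{B_r}\Phi(\nabla u)$ is sufficiently small, then $\|\nabla u\|^*_{B_{r/2}}\lesssim\varepsilon^{1/2}$.*

**Step 1: coercivity.** For bounded open $U$, measurable $\mathcal J$ and $v\in W_0^{1,p}(U)$,
$$\int_U\big(W_{\mathcal J}(x,E+\nabla v)-W(E)\big)\ge c_0\int_U\Phi(\nabla v)-C_0|\mathcal J|.\tag{20}$$
Under (a), this follows directly from strong quasiconvexity.

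Under (b), there is an affine combination $\mathcal N$ of minors, with $\mathcal N(E)=0$, such that
$$W(X)\ge W(E)+\mathcal N(X)+c_0\Phi(X-E).$$
Since $p>d$, after decreasing $c_0$ the function $V$ obeys the same bound up to an additive constant. Now (20) follows from $\int_U\mathcal N(E+\nabla v)=0$.

For $r\ge1$, let $\mathcal D_{K,r}$ be the one-inclusion minimum over $W_0^{1,p}(B_r)$. Then $\mathcal D_{K,r}\downarrow\mathcal D_K$ as $r\to\infty$. By (20) and the competitor $0$, we have $|\mathcal D_{K,r}|\le C_1$. Fix
$$\Lambda=2(C_0|B_1|+C_1)/c_0.$$

**Step 2: extracting one inclusion.** The next lemma is a quantitative decoupling. Qualitative decouplings of this kind appear in the joining lemma of Ansini–Braides.

**Lemma 8.** *There is $r_*\ge32$ with the following property. Let $r\ge r_*$, and let $u$ minimize $\int_{B_r}W_K(x,E+\nabla u)$ for its own boundary values, with $\int_{B_r}\Phi(\nabla u)\le\Lambda$. Then some $v\in u+W_0^{1,p}(B_r)$ satisfies*
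$$\int_{B_r}W_K(x,E+\nabla u)\ge\int_{B_r}W(E+\nabla v)+\mathcal D_{K,r}-\frac{c_0}2\int_{B_r}\Phi(\nabla v)-Cr^{-d}.$$

*Proof.* Put
$$F_K(x,X)=W_K(x,E+X)-W(E)-S:X,\qquad\pi=\partial_XF_K(x,\nabla u)-L\nabla u.$$
Then $\operatorname{div}(L\nabla u+\pi)=0$. Also $|\pi|\lesssim\Phi(\nabla u)+1_{B_1}$, so $\|\pi\|_{L^1(B_r)}\lesssim1$.

For $r/8\le|x|\le r/2$ and $r_*$ large, (R) gives $\|\nabla u\|^*_{B_{r/32}(x)}\lesssim r^{-d/2}$. Hence $\|\pi\|^*_{B_{r/32}(x)}\lesssim r^{-d}$. By (L3), the potential $y=\Gamma*(1_{B_r}\pi)$ satisfies
$$r^{-1}|y|+|\nabla y|\lesssim r^{-d}\quad\text{for }r/8\le|x|\le r/2,\qquad\int_{B_r}|y|\lesssim r.\tag{21}$$
The function $h=u-y$ solves $\operatorname{div}L\nabla h=0$ in $B_r$. Poincaré's inequality for $u$, (21) and (L1) give $|\nabla h|\lesssim r^{-d/2}$ on $B_{r/2}$.

Take $\chi\in C_c^\infty(B_{r/4})$ equal to $1$ on $B_{r/8}$, with $|\nabla\chi|\lesssim1/r$. Define
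$$z=\chi y=\chi(u-h)\in W^{1,p}_0(B_r),\qquad v=u-z=h+(1-\chi)y.$$
By (21), $|\nabla v-\nabla h|\lesssim r^{-d}$ on $B_{r/2}$. Let $m=\sup_{B_{r/4}}|\nabla v|$. The bound on $\nabla h$ and the mean-value estimate (L1) for $h$ give
$$m\lesssim r^{-d/2},\qquad m\lesssim r^{-d}+r^{-d/2}\Big(\int_{B_r}\Phi(\nabla v)\Big)^{1/2}.\tag{22}$$
The first bound implies $\int\Phi(\nabla z)\lesssim1$, hence $\int|\nabla z|\lesssim r^{d/2}$. It also gives $m\le1$ for large $r_*$. By the equation for $h$ and (21),
$$\int L\nabla z:\nabla v=\int L\nabla z:\nabla\big((1-\chi)y\big)=O(r^{-d}).$$

For $|Y|\le1$ we have the pointwise estimate
$$|F_K(x,X+Y)-F_K(x,X)-F(Y)-LX:Y|\lesssim|Y|\big(\Phi(X)+1_{B_1}(x)\big)+|Y|^2|X|.$$
Inside $K$ this follows from the growth of $\nabla V$. Outside $K$, the expression equals
$$\int_0^1\big(a(X+tY)-a(tY)-LX\big):Y\,dt,$$
and we use Taylor's formula for $|X|\le1$ and the growth of $a$ for $|X|\ge1$.

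Integrate the pointwise estimate over $B_{r/4}$ with $X=\nabla z$ and $Y=\nabla v$. Outside this ball $u=v$. Since $m^2r^{d/2}\lesssim m$, we obtain
$$\int_{B_r}F_K(x,\nabla u)\ge\int_{B_r}F_K(x,\nabla z)+\int_{B_r}F(\nabla v)-C(m+r^{-d}).$$
Because $\int\nabla z=0$, the first integral on the right is at least $\mathcal D_{K,r}$, and $\int S:\nabla u=\int S:\nabla v$. The second bound in (22) and Young's inequality finish the proof. ∎

**Step 3: summation.** Let $U$ be bounded and open, and consider the particles with $x_n\in U+B_1$. Choose any radii
$$0\le r_n\le\min\{\rho_n,\operatorname{dist}(x_n,U^c)\}.$$
Let $u$ attain
$$\mathcal M(U)=\min_{u\in W_0^{1,p}(U)}\int_U\big(W_{\mathcal I}(x,E+\nabla u)-W(E)\big).$$

Call $n$ *good* if $r_n\ge r_*$ and $\int_{B_{r_n}(x_n)}\Phi(\nabla u)\le\Lambda$. In each good ball, replace $u$ by the function given by Lemma 8, and call the result $v$. Apply (20) with $\mathcal J$ the union of the remaining particles. This gives
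$$\mathcal M(U)\ge\sum_{n\text{ good}}\big(\mathcal D_{K_n,r_n}-Cr_n^{-d}\big)+\frac{c_0}2\int_U\Phi(\nabla v)-C_0|B_1|\,\#\{n\text{ not good}\}.$$

If $r_n\ge r_*$ but $n$ is not good, then $v=u$ in its ball. That ball contributes at least $c_0\Lambda/2\ge C_0|B_1|+\mathcal D_{K_n,r_n}$ to the middle term. This proves the lower bound in
$$\Big|\mathcal M(U)-\sum_{r_n\ge r_*}\mathcal D_{K_n,r_n}\Big|\lesssim\sum_n(1+r_n)^{-d}.\tag{23}$$
For the upper bound, use the one-inclusion minimizers in the disjoint balls with $r_n\ge r_*$, and zero elsewhere.

Estimate (23) is deterministic. Apply it to a single particle at the centre of $U=B_s$, with chosen radius $r\in[r_*,s]$, and let $s\to\infty$. We get
$$0\le\mathcal D_{K,r}-\mathcal D_K\lesssim r^{-d}.$$
Therefore (23) becomes
$$\Big|\mathcal M(U)-\sum_n\mathcal D_{K_n}\Big|\lesssim\sum_n(1+r_n)^{-d}.$$

Finally, take $U=(0,s)^d$ with the largest admissible radii. The quantity $\mathcal D_{K_n}$ is measurable, being a countable infimum, and
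$$\mathbb E\sum_n\mathcal D_{K_n}=s^d\langle\mathcal D_{K_n}\rangle+O(s^{d-1}),\qquad\mathbb E\sum_n(1+r_n)^{-d}\le s^d\mu_0+O(s^{d-1}).$$
Dividing by $s^d$ and letting $s\to\infty$ proves Theorem 2. ∎
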